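# Well-posedness of the nonlinear stochastic heat equation with heavy-tailed Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\frac12\Delta u+b(u)+\sigma(u)\dot L$ on $\mathbb R^d$, where $b,\sigma$ are Lipschitz and $\dot L$ is a Lévy space-time white noise. For $\alpha$-stable noise with $\alpha<1+2/d$ we prove pathwise uniqueness, which has been open since Chong constructed a solution in 2017. Uniqueness holds among all mild solutions, with no moment, growth or regularity condition. We also prove existence when the large jumps have only a logarithmic moment of order $d/2$, a condition that is necessary even for additive noise. In dimension one we obtain a necessary and sufficient condition on the noise for existence and uniqueness. In dimension two we obtain a necessary and sufficient condition for existence.

## 1. Introduction

Bodó and Riedle [BR] identified the largest class of predictable integrands for an arbitrary cylindrical Lévy process. Their purpose was to treat SPDEs with multiplicative noise without restrictive assumptions on the noise. Bodó, Cox, Jakubowski and Riedle [BCJR] have since solved evolution equations whose noise coefficient is Lipschitz with values in the Hilbert–Schmidt operators. A nonzero multiplication operator on $L^2(\mathbb R^d)$ is never Hilbert–Schmidt, so this leaves out the basic example
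$$\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\dot L\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad u(0)=u_0. \tag{1.1}$$
On the whole space, a heavy-tailed noise has arbitrarily large jumps in every time interval. Solutions then need not have moments, and the usual localisation fails.

### Setting

Write $\xi=(t,x)$, $\zeta=(s,y)$, $D_T=(0,T]\times\mathbb R^d$, and
$$q=1+\frac2d,\qquad g(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}\mathbf 1_{t>0}.$$
We work with any filtration $(\mathcal F_t)$ satisfying the usual conditions. The noise is
$$L(d\zeta)=\gamma\,d\zeta+\kappa W(d\zeta)+\int_{|z|\le1}z\,\tilde N(d\zeta,dz)+\int_{|z|>1}z\,N(d\zeta,dz).$$
Here $W$ is a Gaussian white noise, $N$ is an independent Poisson measure with intensity $d\zeta\,\lambda(dz)$, $\tilde N$ is its compensated version, and $\lambda$ is a Lévy measure on $\mathbb R\setminus\{0\}$. The pair $(W,N)$ is adapted, and its increments after time $t$ are independent of $\mathcal F_t$. Put $\bar\lambda(r)=\lambda(|z|>r)$.

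The functions $b,\sigma$ are globally Lipschitz. The constant $\Lambda\ge1$ bounds their Lipschitz constants and $|b(0)|,|\sigma(0)|$. The initial datum is a signed Radon measure with $\int e^{-c|y|^2}|u_0|(dy)<\infty$ for all $c>0$.

A *mild solution* is a real-valued predictable field $u$ such that, for every $\xi$, the following integrals exist and almost surely
$$u(\xi)=\int g(t,x-y)\,u_0(dy)+\int g(\xi-\zeta)b(u(\zeta))\,d\zeta+\int g(\xi-\zeta)\sigma(u(\zeta))\,L(d\zeta). \tag{1.2}$$
The last integral is the general $L^0$ stochastic integral, recalled in Section 2. We identify solutions that are modifications of each other.

We use four conditions on the noise.

* **(Log)** $\int_{|z|>1}(\log|z|)^{d/2}\lambda(dz)<\infty$.
* **(S)** Either $d=1$; or $d\ge2$, $\kappa=0$ and $\int_{|z|\le1}|z|^q\log(1/|z|)\,\lambda(dz)<\infty$.
* **(S$_p$)** Either $d=1$ and $p=2$; or $d\ge2$, $\kappa=0$, $1<p<q$ and $\int_{|z|\le1}|z|^p\lambda(dz)<\infty$.
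* **(Dbl)** There are $\alpha<q$ and $r_0>0$ such that $\bar\lambda(r)\le2^\alpha\bar\lambda(2r)$ for $0<r\le r_0$.

Clearly (S$_p$) implies (S). Condition (Dbl) holds if $\lambda$ is finite, or if $\bar\lambda$ is regularly varying at $0$ with index greater than $-q$. This covers gamma noise, and stable and tempered stable noise of index less than $q$.

### Previous results

* Saint Loubert Bié [SLB] proved existence, and uniqueness in a moment class, when $\int|z|^p\lambda(dz)<\infty$ for a suitable $p<q$. This excludes every stable noise.
* On bounded domains, heavy tails can be removed by stopping; see Balan [Ba] and Chong, Dalang and Humeau [CDH].
* On $\mathbb R^d$, Chong [C] constructed a solution for Lipschitz $\sigma$. He requires a moment of order $p<q$ for the small jumps and of order $r>p/(1+q-p)$ for the large jumps. This includes stable noise with $\alpha<q$. He left uniqueness open, and Jiménez [J] records it as still open for stable noise in October 2026.
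* For the *linear* equation, $\sigma(u)=\beta u$, Berger and Lacoin [BL] and Berger, Chong and Lacoin [BCL] obtained existence under (Log) and (S). They work mainly with positive jumps and use the explicit chaos expansion of the solution. The paper [BCL] also has a uniqueness theorem for the linear equation, under further hypotheses that allow stable noise.

### New results

**Theorem A (uniqueness).** *Assume* (Log). *Let $u,v$ be mild solutions on $(0,T_*)\times\mathbb R^d$, where $T_*\le\infty$, with the same noise and initial datum. Then $u(\xi)=v(\xi)$ a.s. for every $\xi$, in each of the following cases:*

* *(a) $d=1$;*
* *(b) $d\ge2$, $\kappa=0$ and* (Dbl) *holds;*
* *(c)* (S$_p$) *holds and $u-v\in L^p_{\rm loc}([0,T_*)\times\mathbb R^d)$ a.s.*

Cases (a) and (b) assume nothing about the solutions. Case (c) assumes no moments and nothing about growth at infinity.

**Theorem B (existence).** *Assume* (Log) *and* (S). *Then the Picard iterates for (1.2) converge a.s. at every point to a global mild solution $u$, adapted to the filtration of the noise. Its paths lie in $L^p_{\rm loc}([0,\infty)\times\mathbb R^d)$ for $p=2$ if $d=1$, and for every $p<q$ if $d\ge2$. If $u^\varepsilon$ is the solution driven by $L^\varepsilon=L-\int_{|z|\le\varepsilon}z\,\tilde N(\cdot,dz)$, then $u^\varepsilon(\xi)\to u(\xi)$ in probability as $\varepsilon\downarrow0$, for every $\xi$.*

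**Corollary C.**

1. *Let $L$ be $\alpha$-stable, $0<\alpha<2$, with any skewness and drift. Then (1.1) has exactly one mild solution for all $b,\sigma,u_0$ if and only if $\alpha<1+2/d$.*
2. *Let $d=1$ and let $L$ be any Lévy white noise. Then (1.1) has exactly one mild solution for all $b,\sigma,u_0$ if and only if $\int_{|z|>1}\sqrt{\log|z|}\,\lambda(dz)<\infty$.*
3. *Let $d=2$. Then (1.1) has a mild solution for all $b,\sigma,u_0$ if and only if* (Log) *and* (S) *hold.*
4. *In every dimension, under* (Log) *and* (S$_p$), *there is exactly one mild solution with paths in $L^p_{\rm loc}([0,\infty)\times\mathbb R^d)$.*

Two endpoint questions about the small jumps remain. For $d\ge3$, condition (S) differs from the known necessary condition by the logarithmic factor, as it does for the linear equation. When (S) holds but (S$_p$) fails for every $p$, we prove existence and convergence of the approximations, but not uniqueness.

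### Method

The starting point is the kind of result proved in [BR]: a pathwise condition that is *necessary* for stochastic integrability. We use it as an a priori estimate. The existence of the integral in (1.2) at one later point forces Gaussian growth bounds at earlier times (Proposition 3). We then condition on the large jumps and dominate the difference of two solutions by a sum over chains of these jumps.

For existence there is no chaos expansion. We use instead a seminorm built from decoupled square functions of all orders, on which stochastic convolution acts as a shift.

Conditioning on the large jumps and summing over chains are ideas from [BL, BCL]. Lemma 2 is a weighted form of [BL, Prop. 2.5]. Lemma 6 is in essence the chaos estimate of [BCL], and its proof follows their idea of an iterative partition. We prove both in full.

## 2. Preliminaries

In Sections 2–5, $p=2$ if $d=1$. If $d\ge2$, then $1<p<q\le2$ and $\kappa=0$. The symbol $*$ denotes space-time convolution. Fields are extended by zero outside their domain.

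### 2.1 The heat kernel

Put $\theta=d(q-p)/2>0$ and $c_p=p^{-d/2}(2\pi)^{-d(p-1)/2}\le1$. Direct computation and the beta integral give
$$g(t,x)^p=c_pt^{\theta-1}g(t/p,x),\qquad (g^p)^{*(k+1)}(t,x)=\frac{c_p^k\,\Gamma(\theta)^{k+1}t^{k\theta}}{\Gamma((k+1)\theta)}\,g(t,x)^p. \tag{2.1}$$
In particular $\int_{D_T}g^p\le T^\theta/\theta$. Similarly,
$$g^{*(k+1)}(t,x)=\frac{t^k}{k!}g(t,x),\qquad g(t,x)^q=c_qt^{-1}g(t/q,x). \tag{2.2}$$
Let $\hat g(t,x)=g(2t,x)$, so that $g=2^{d/2}e^{-|x|^2/(4t)}\hat g$. Since $|y|^2\le2|x|^2+2|x-y|^2$,
$$e^{a|y|^2}g(\xi-\zeta)\le2^{d/2}e^{2a|x|^2}\hat g(\xi-\zeta)\qquad\text{if }t-s\le\frac1{8a}. \tag{2.3}$$

### 2.2 Stochastic integrals

We use the following characterisation [CK, Thm. 4.1]; see also [R]. It is the white noise counterpart of the main theorem of [BR]. A predictable field $H$ is $L$-integrable if and only if
$$\int\Big(|B(H)|+\kappa^2H^2+\int(1\wedge|Hz|^2)\,\lambda(dz)\Big)d\zeta<\infty\quad\text{a.s.}, \tag{2.4}$$
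where $B(h)=\gamma h+\int hz(\mathbf 1_{|hz|\le1}-\mathbf 1_{|z|\le1})\lambda(dz)$. The integrable fields form a vector space that is stable under multiplication by bounded predictable fields. The integral commutes with stopping and satisfies dominated convergence [CK, Section 2].

For $L$-integrable $H$, set
$$V_H(d\zeta)=B(H)\,d\zeta+\int Hz\mathbf 1_{|Hz|>1}N(d\zeta,dz),$$
$$Y_H(d\zeta)=\kappa H\,W(d\zeta)+\int Hz\mathbf 1_{|Hz|\le1}\tilde N(d\zeta,dz).$$
By (2.4), a.s. only finitely many jumps have $|Hz|>1$, and $V_H$ is a finite signed measure. For bounded measurable $k$,
$$\int kH\,dL=\int k\,dV_H+\int k\,dY_H. \tag{2.5}$$
For bounded $H$ with bounded support this is a rearrangement of the definition of $L$. The general case follows by dominated convergence.

### 2.3 Conditioning on the large jumps

Fix $T>0$ and $\eta\in(0,1]$. Let $\mathcal G$ be the $\sigma$-field generated by the restriction of $N$ to $\{|z|>\eta\}$. Enumerate the points of this restriction over $D_T$ in a $\mathcal G$-measurable way as $(\zeta_i,z_i)$, with $\zeta_i=(s_i,y_i)$. We call the $\zeta_i$ *atoms*. On $D_T$,
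$$L=\gamma_\eta\,d\zeta+M+\sum_iz_i\delta_{\zeta_i}, \tag{2.6}$$
where $\gamma_\eta=\gamma-\int_{\eta<|z|\le1}z\,\lambda(dz)$. The martingale part $M$ and its quadratic variation measure $Q$ are
$$M=\kappa W+\int_{|z|\le\eta}z\,\tilde N(\cdot,dz),\qquad Q=\kappa^2d\zeta+\int_{|z|\le\eta}z^2N(\cdot,dz).$$

Let $\mathcal G_t=\bigcap_{s>t}(\mathcal F_s\vee\mathcal G)$. The increments after time $t$ of $W$ and of the small jumps are independent of $\mathcal G_t$. So we may integrate $(\mathcal G_t)$-predictable fields against $M$. Such a field $H$ is $M$-integrable if
$$\int\Big(\kappa^2H^2+\int_{|z|\le\eta}(|Hz|^2\wedge|Hz|)\,\lambda(dz)\Big)d\zeta<\infty\quad\text{a.s.} \tag{2.7}$$
This is equivalent to local integrability of the process $(\int_{D_t}H^2dQ)^{1/2}$; see [JS, II.1.33].

Without qualification, "predictable" always refers to $(\mathcal F_t)$. For predictable $H$, the $M$-integral is the same in both filtrations. Suppose that such an $H$ is $M$-integrable and that $\int|H|\,d\zeta+\sum_i|z_iH(\zeta_i)|<\infty$ a.s. Then (2.4) holds, and $\int H\,dL$ splits according to (2.6).

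Write
$$\|X\|=\mathbb E\big[|X|^p\mid\mathcal G\big]^{1/p}.$$
Apply the Burkholder–Davis–Gundy inequality in Hilbert space [MR] to $\mathbf 1_GH$, for $G\in\mathcal G$. For $(\mathcal G_t)$-predictable $H$ with values in $\mathbb R^n$, this gives
$$\Big\|\int H\,dM\Big\|\le C_p\Big\|\Big(\int|H|^2dQ\Big)^{1/2}\Big\|, \tag{2.8}$$
where $C_p$ depends only on $p$. If the right side is a.s. finite, then $H$ is $M$-integrable. Under (S$_p$), subadditivity of $r\mapsto r^{p/2}$ and compensation give
$$\Big\|\int H\,dM\Big\|\le C\Big(\int\|H(\zeta)\|^pd\zeta\Big)^{1/p}. \tag{2.9}$$

A *test point* is either a deterministic point of $D_T$ or one of the atoms $\zeta_i$. A statement "at test points" holds a.s. for each test point. For a measurable field $X$, we take a $\mathcal G\otimes\mathcal B(D_T)$-measurable version of $\xi\mapsto\|X(\xi)\|$ whose value at each $\zeta_i$ is $\|X(\zeta_i)\|$.

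The next lemma lets us evaluate the equation at the atoms.

**Lemma 1.**

1. *A predictable subset of $\Omega\times D_T$ that is $\mathbb P\otimes d\xi$-null a.s. contains no atom.*
2. *Let $f$ be predictable, and suppose that $g(\xi-\cdot)f$ is $M$-integrable for a.e. $\xi\in D_T$. Then there is a predictable field $Kf$ such that*
$$Kf(\xi)=\int g(\xi-\zeta)f(\zeta)\,M(d\zeta)\quad\text{a.s.}$$
*for every deterministic $\xi$ at which the integral exists. At every atom $\xi=\zeta_i$, the integral exists in $(\mathcal G_t)$ and the identity holds.*

*Proof.* By the compensation formula, the expected number of atoms in a predictable set is $\bar\lambda(\eta)$ times its measure. This proves part 1.

Partition space-time into dyadic cubes of side $2^{-n}$, open on the left in time. Let $g_n(\xi,\zeta)$ be the infimum of $g(\xi'-\zeta')$ over $\xi'$ in the cube of $\xi$ and $\zeta'$ in the cube of $\zeta$. Since $g$ is lower semicontinuous, $g_n(\xi,\zeta)\uparrow g(\xi-\zeta)$. Put
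$$I_n(\xi)=\int g_n(\xi,\zeta)f(\zeta)\mathbf 1_{|f(\zeta)|\le n,\ |y|\le n}\,M(d\zeta).$$
On each cube, $I_n$ is constant and is measurable at the initial time of that cube. Hence $I_n$ is predictable.

Wherever the desired integral exists, $I_n(\xi)$ converges to it in probability. As in [SY], let $n_k(\xi)$ be the least $n\ge k$ with
$$\sup_{m\ge n}\mathbb P\big(|I_m(\xi)-I_n(\xi)|>2^{-k}\big)\le2^{-k}.$$
Put $Kf(\xi)=\lim_kI_{n_k(\xi)}(\xi)$ where this is defined and finite, and $Kf(\xi)=0$ elsewhere. This field is predictable. By the Borel–Cantelli lemma it has the required property at deterministic points.

A deterministic subsequence of $(I_n)$ converges to $Kf$ almost everywhere for $\mathbb P\otimes d\xi$. By part 1, it converges to $Kf$ at every atom. The integral (2.7) for $H=g(\xi-\cdot)f$ is a predictable function of $\xi$, by monotone approximation with $g_n$. It is finite a.e., hence at every atom. Since $\zeta_i$ is $\mathcal G_0$-measurable, dominated convergence in $(\mathcal G_t)$ now shows that $I_n(\zeta_i)\to\int g(\zeta_i-\cdot)f\,dM$ in probability. ∎

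The same approximation shows that $g*f$ and $\sum_ig(\cdot-\zeta_i)|z_i|f(\zeta_i)$ are predictable when $f\ge0$ is predictable. For signed $f$, we set such expressions to zero where they do not converge absolutely.

## 3. Chains of large jumps

An *$n$-chain ending at $\xi$* is a sequence $i_1,\dots,i_n$ with $s_{i_1}<\dots<s_{i_n}<t$. With the convention $\zeta_{i_{n+1}}=\xi$, define
$$Z_n(\xi)=\sum_{n\text{-chains}}e^{|y_{i_1}|^2/(16T)}\prod_{k=1}^n|z_{i_k}|\,g(\zeta_{i_{k+1}}-\zeta_{i_k}).$$

**Lemma 2.** *Assume* (Log). *At test points, $\sum_{n\ge1}\beta^nZ_n(\xi)<\infty$ for all $\beta>0$.*

*Proof.* The fields $Z_n$ are predictable, by induction on $n$. By Lemma 1 it suffices to treat deterministic $\xi=(t,x)$.

Let $\ell=\sum_{k=1}^n|y_{i_{k+1}}-y_{i_k}|$ be the spatial length of a chain. We claim that there is an a.s. finite random variable $\Xi$ such that every chain ending at $\xi$ satisfies
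$$\prod_{k=1}^n|z_{i_k}|\le\Xi^ne^{\ell^2/(8T)}. \tag{3.1}$$

Say that an atom has *class* $j\ge0$ if $4^j<\log|z_i|\le4^{j+1}$. The spatial positions of the atoms of class $j$ form a homogeneous Poisson process on $\mathbb R^d$. Its intensity $\nu_j$ satisfies $\sum_j2^{jd}\nu_j<\infty$, by (Log).

Put $c=8\sqrt T$. Let $E_j$ be the event that, for some $m\ge1$, a polygonal path from $x$ of length at most $mc2^j$ visits $m$ distinct atoms of class $j$. Bound the indicator of the length constraint by $\exp(m-\text{length}/(c2^j))$. The Mecke formula gives
$$\mathbb P(E_j)\le\sum_{m\ge1}\Big(e\,\nu_j\int e^{-|y|/(c2^j)}dy\Big)^m=\sum_{m\ge1}\big(C2^{jd}\nu_j\big)^m.$$
By the Borel–Cantelli lemma, $E_j$ fails for all $j\ge j_0$, where $j_0$ is a.s. finite.

For $j\ge j_0$, a chain therefore contains at most $\ell/(c2^j)$ atoms of class $j$. In particular it contains none if $2^j>\ell/c$. Consequently
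$$\sum_{k=1}^n\log|z_{i_k}|\le n4^{j_0}+\sum_{j:\,2^j\le\ell/c}4^{j+1}\frac{\ell}{c2^j}\le n4^{j_0}+\frac{8\ell^2}{c^2}.$$
This proves (3.1).

By the Cauchy–Schwarz inequality, $\sum_k|y_{i_{k+1}}-y_{i_k}|^2/(s_{i_{k+1}}-s_{i_k})\ge\ell^2/T$. So along a chain,
$$\prod g\le2^{nd/2}e^{-\ell^2/(4T)}\prod\hat g.$$
Also $|y_{i_1}|^2\le2|x|^2+2\ell^2$. Together with (3.1), the terms in $\ell^2$ cancel, and
$$Z_n(\xi)\le e^{|x|^2/(8T)}(2^{d/2}\Xi)^n\hat Z_n,\qquad \hat Z_n=\sum_{n\text{-chains}}\prod_{k=1}^n\hat g(\zeta_{i_{k+1}}-\zeta_{i_k}).$$
The Mecke formula gives $\mathbb E\hat Z_n=(\bar\lambda(\eta)t)^n/n!$. Hence a.s. the series $\sum_n\beta^n\hat Z_n$ converges for all $\beta$ simultaneously, and the lemma follows. ∎

## 4. Proof of Theorem A

Put $w=u-v$, $f_0=b(u)-b(v)$ and $f=\sigma(u)-\sigma(v)$. Then $|f_0|,|f|\le\Lambda|w|$, and
$$w(\xi)=(g*f_0)(\xi)+\int g(\xi-\zeta)f(\zeta)\,L(d\zeta). \tag{4.1}$$

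### 4.1 Consequences of integrability

Fix $T<T'<T_*$, and set $a=1/(2(T'-T))$ and $\rho(y)=e^{-a|y|^2}$. On $D_T$ we have $\rho(y)\le Cg(T'-s,-y)$. The integrals in (4.1) exist at $\xi=(T',0)$. Hence $\rho f_0\in L^1(D_T)$ a.s., and $\rho f$ is $L$-integrable on $D_T$.

For $r\in\{p,2\}$, put
$$e_r=\kappa^2|\rho f|^2+\int|\rho fz|^r\mathbf 1_{|\rho fz|\le1}\lambda(dz).$$
We claim that in each of the three cases there is a $p$ such that (S$_p$) holds and, a.s.,
$$e_2\in L^1(D_T),\qquad e_p\le C(1+|\rho f|^p),\qquad e_p\in L^1_{\rm loc}([0,T]\times\mathbb R^d). \tag{4.2}$$
The first assertion is part of (2.4). The second follows from (S$_p$) by splitting the integral at $|z|=1$. The third follows from the first in case (a), and from the second in case (c).

In case (b), we may assume $\alpha>1$ in (Dbl), and we choose $p\in(\alpha,q)$. Iterating (Dbl) gives $\bar\lambda(sr)\le(2/s)^\alpha\bar\lambda(r)$ for $0<s\le1$ and $r\le r_0$. So for $|h|\ge1/r_0$,
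$$\int(1\wedge|hz|^p)\lambda(dz)=p\int_0^1s^{p-1}\bar\lambda(s/|h|)\,ds\le C\bar\lambda(1/|h|)\le C\int(1\wedge|hz|^2)\lambda(dz).$$
By monotonicity, the left side is bounded for $|h|\le1/r_0$. This proves (S$_p$). With (2.4), it also proves the third assertion in (4.2).

Now let $\delta\le\min\{1,T,1/(20a)\}$, with $T/\delta$ an integer. We shall impose further upper bounds on $\delta$ that depend only on $d,p,\Lambda$ and $(\gamma,\kappa,\lambda)$.

It suffices to deduce from the properties listed so far that $w=0$ a.e. on $\Omega\times D_\delta$. Indeed, $f_0$ and $f$ then vanish a.e. there, so the same properties hold after shifting time by $\delta$. After finitely many steps, $w=0$ a.e. on $\Omega\times D_T$. Then (4.1) gives $w(\xi)=0$ a.s. for every $\xi\in D_T$.

### 4.2 An automatic growth bound

**Proposition 3.** *If $\delta$ is small enough, then $\int_{D_\delta}e^{-5a|x|^2}|w(\xi)|^pd\xi<\infty$ a.s.*

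*Proof.* On $D_\delta$, let $V=\rho f_0\,d\zeta+V_{\rho f}$ and $Y=Y_{\rho f}$. By (2.3),
$$k_\xi(\zeta):=\frac{g(\xi-\zeta)}{\rho(y)}\le2^{d/2}e^{2a|x|^2}\hat g(\xi-\zeta). \tag{4.3}$$
Put $w_1(\xi)=\int k_\xi\,d|V|$. The measure $|V|$ is finite and $\hat g\in L^p(D_\delta)$. So Minkowski's inequality gives $e^{-2a|x|^2}w_1\in L^p(D_\delta)$ a.s.

For deterministic $k$, the integral $\int k\,dY$ exists if $\int|k|^pe_p\,d\zeta$ or $\int k^2e_2\,d\zeta$ is a.s. finite. For a stopping time $\tau\le\delta$, the Burkholder–Davis–Gundy inequality and Itô's isometry give
$$\mathbb E\Big|\int_{D_\tau}k\,dY\Big|^p\le\min\Big\{C\,\mathbb E\int_{D_\tau}|k|^pe_p\,d\zeta,\ \Big(\mathbb E\int_{D_\tau}k^2e_2\,d\zeta\Big)^{p/2}\Big\}. \tag{4.4}$$

*Step 1: local integrability.* Fix $R$ and consider $\xi\in D_\delta$ with $|x|\le R$. By (4.3), $k_\xi\mathbf 1_{|y|>R+1}$ is uniformly bounded, and $\int_{|x|\le R}k_\xi(\zeta)^pd\xi$ is bounded uniformly in $\zeta$. Stop when
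$$\int_{D_t}\big(e_2+e_p\mathbf 1_{|y|\le R+1}\big)d\zeta$$
reaches $n$. Apply the first bound in (4.4) to $k_\xi\mathbf 1_{|y|\le R+1}$ and the second to $k_\xi\mathbf 1_{|y|>R+1}$, and integrate in $\xi$. By (4.2), a.s. no stopping occurs when $n$ is large. It follows that $\int k_\xi\,dY$ exists for a.e. $\xi$ and is a.s. locally $p$-integrable in $\xi$.

Apply (2.5) to $k_\xi\wedge m$ and let $m\to\infty$, using dominated convergence in each integral. By (4.1), for a.e. $\xi\in D_\delta$,
$$|w(\xi)|\le w_1(\xi)+\Big|\int k_\xi\,dY\Big|\quad\text{a.s.} \tag{4.5}$$
Thus $w\in L^p_{\rm loc}([0,\delta]\times\mathbb R^d)$ a.s.

*Step 2: a bound on each ball.* Let
$$\tau_n=\delta\wedge\inf\Big\{t:\int_{D_t}\big(e_2+e^{-2ap|x|^2}w_1^p\big)d\xi\ge n\Big\}.$$
Fix $x_0\in\mathbb R^d$, and put $\varphi(x)=(2-|x-x_0|)_+^d$ and $\Theta=e^{2a(|x_0|+2)^2}$. Define
$$\tau=\tau_n\wedge\inf\Big\{t:\int_{D_t}|\varphi w|^pd\xi\ge m\Big\},\qquad J=\mathbb E\int_{D_\tau}|\varphi w|^pd\xi\le m.$$

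Since $\varphi^{1/d}$ is $1$-Lipschitz, $\varphi(x)\le2^d(\varphi(y)+|x-y|^d)$. Moreover $|x|^d\hat g(t,x)$ is bounded. By (4.3), we can therefore write $\varphi(x)k_\xi=k'_\xi+k''_\xi$, where
$$0\le k'_\xi(\zeta)\le2^d\varphi(y)k_\xi(\zeta),\qquad 0\le k''_\xi\le C\Theta\mathbf 1_{|x-x_0|<2}.$$
By (4.2),
$$(k'_\xi)^pe_p\le Cg(\xi-\cdot)^p\big(\Theta^p\varphi^p+|\varphi w|^p\big).$$
Multiply (4.5) by $\varphi(x)\mathbf 1_{t\le\tau}$. Use the first bound in (4.4) for $k'_\xi$ and the second for $k''_\xi$. Integrating in $\xi$ gives
$$J\le Cn\Theta^p+C\delta^\theta(\Theta^p+J)+Cn^{p/2}\Theta^p.$$
Here $C$ depends only on $d,p,\Lambda,\kappa,\lambda$. Require $C\delta^\theta\le\frac12$. Since $J$ is finite, $J\le C(n)\Theta^p$, uniformly in $m$ and $x_0$.

By Step 1, $\tau\uparrow\tau_n$ as $m\to\infty$. Since $p\le2$, we obtain
$$\mathbb E\int_{D_{\tau_n}}\mathbf 1_{|x-x_0|\le1}|w|^pd\xi\le C(n)e^{4a(|x_0|+2)^2}.$$
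Multiply by $e^{-9a|x_0|^2/2}$ and integrate in $x_0$. This gives $\mathbb E\int_{D_{\tau_n}}e^{-5a|x|^2}|w|^pd\xi<\infty$. Finally, a.s. $\tau_n=\delta$ for large $n$. ∎

### 4.3 Reduction to chains

We use Sections 2.3 and 3 with threshold $\eta=1$ and time horizon $\delta$. On $D_\delta$, let
$$\chi(t,x)=\exp\Big(-\frac{|x|^2}{2(2\delta-t)}\Big)\le e^{-5a|x|^2}.$$
By Proposition 3 and the $L$-integrability of $\rho f$, the right-continuous increasing process
$$\int_{D_t}\chi|w|^pd\xi+\sum_{s_i\le t}\rho(y_i)|z_if(\zeta_i)|\,\mathbf 1_{\rho(y_i)|z_if(\zeta_i)|>1}$$
is finite on $[0,\delta]$. Fix $n\ge1$. Let $\tau$ be the first time this process is at least $n$, with $\tau=\delta$ if there is no such time. Put
$$F(\xi)=\|w(\xi)\mathbf 1_{t\le\tau}\|,\qquad \mu_i=\|z_if(\zeta_i)\mathbf 1_{s_i<\tau}\|,\qquad U=\sum_i\mu_i\,g(\cdot-\zeta_i).$$
Then
$$\int_{D_\delta}\chi F^p\,d\xi\le n,\qquad \mu_i\le ne^{a|y_i|^2},\qquad \mu_i\le\Lambda|z_i|F(\zeta_i). \tag{4.6}$$

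A Gaussian computation gives $\int\chi(t,x)g(r,x-y)\,dx\le\chi(s,y)$ whenever $0<r\le t-s$. By (2.1) and Jensen's inequality, every measurable $G\ge0$ on $D_\delta$ therefore satisfies
$$\int_{D_\delta}\chi\,(g^p*G^p)\le\frac{\delta^\theta}{\theta}\int_{D_\delta}\chi G^p,\qquad \int_{D_\delta}\chi\,(g*G)^p\le\delta^p\int_{D_\delta}\chi G^p. \tag{4.7}$$

Take $G=|w|\mathbf 1_{s\le\tau}$ in (4.7) and take expectations. This shows that $g(\xi-\cdot)f\mathbf 1_{s\le\tau}$ is $M$-integrable and Lebesgue integrable for a.e. $\xi$. The corresponding sum over the atoms converges absolutely, because $\sup_i\rho(y_i)|z_if(\zeta_i)|<\infty$ and $Z_1(\xi)<\infty$. So we may split (4.1) according to (2.6). Almost everywhere on $\{t\le\tau\}$,
$$w=g*\big((f_0+\gamma f)\mathbf 1_{s\le\tau}\big)+K(f\mathbf 1_{s\le\tau})+\sum_ig(\cdot-\zeta_i)z_if(\zeta_i)\mathbf 1_{s_i<\tau}.$$
All terms are predictable. By Lemma 1, the identity also holds at the atoms in $\{t\le\tau\}$, and (2.9) applies there.

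Taking conditional norms, we find that, a.s.,
$$F\le\mathcal TF+U\quad\text{a.e. on }D_\delta\text{ and at every atom}, \tag{4.8}$$
where
$$\mathcal TG=C\big((g^p*G^p)^{1/p}+g*G\big).$$
The constant $C$ depends only on $p,\Lambda,\gamma,\kappa,\lambda$.

The operator $\mathcal T$ is monotone, positively homogeneous and countably subadditive. It depends only on the a.e. class of $G$. By (4.7), (2.1) and (2.2), we can take $\delta$ so small that both of the following hold:

* $\mathcal T$ has norm at most $\frac12$ on $L^p(D_\delta,\chi\,d\xi)$;
* $\mathcal T[g(\cdot-\zeta)]\le\frac12g(\cdot-\zeta)$ everywhere on $D_\delta$, for every $\zeta\in D_\delta$.

The second property gives $\mathcal TU\le\frac12U$ everywhere. Iterating (4.8) yields $F\le\mathcal T^kF+2U$ a.e. By the first property and (4.6), $\mathcal T^kF\to0$ in $L^p(\chi\,d\xi)$. Hence $F\le2U$ a.e.

Insert this into (4.8) at an atom. We get $F(\zeta_j)\le2U(\zeta_j)$, and so
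$$\mu_j\le2\Lambda|z_j|\sum_ig(\zeta_j-\zeta_i)\,\mu_i.$$
Iterate this inequality $k$ times. Then use $\mu_i\le n|z_i|e^{|y_i|^2/(16\delta)}$, which follows from (4.6). The result is
$$\mu_j\le n|z_j|(2\Lambda)^kZ_k(\zeta_j).$$
By Lemma 2, the right side tends to zero as $k\to\infty$. Thus $U=0$, and $F=0$ a.e. Letting $n\to\infty$ shows that $w=0$ a.e. on $\Omega\times D_\delta$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Fix $T$. Take $p=2$ if $d=1$, and any $p\in(1,q)$ if $d\ge2$. The threshold $\eta$ is chosen below. Under (S) alone, inequality (2.9) is not available, so we work directly with square functions.

### 5.1 Decoupled square functions

Let $Q_0,Q_1,\dots$ be independent copies of $Q$ on an auxiliary probability space. From now on, $\|\cdot\|$ also includes integration over that space. For a measurable field $X$ on $\Omega\times D_T$ and a test point $\xi=\xi_{k+1}$, put $S_0X(\xi)=\|X(\xi)\|$ and
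$$S_kX(\xi)=\Big\|\Big(\int X(\xi_1)^2\prod_{j=1}^kg(\xi_{j+1}-\xi_j)^2\,Q_1(d\xi_1)\cdots Q_k(d\xi_k)\Big)^{1/2}\Big\|.$$
Each $S_k$ is monotone in $|X|$ and satisfies Minkowski's inequality for sums and integrals. When $p=2$,
$$(S_kX)^2=m_2^k\,(g^2)^{*k}*\|X\|^2,\qquad m_2=\kappa^2+\int_{|z|\le\eta}z^2\lambda(dz). \tag{5.1}$$

The next lemma is a case of the comparison of tangent processes [KW]. We include a short proof.

**Lemma 4.** *If $H\ge0$ is $(\mathcal G_t)$-predictable, then $\|(\int H\,dQ)^{1/2}\|\le4\|(\int H\,dQ_0)^{1/2}\|$.*

*Proof.* For $p=2$, the two norms are equal by compensation. Let $p<2$, so that $\kappa=0$. Replacing $H$ by $\mathbf 1_GH$ for $G\in\mathcal G$, it suffices to compare ordinary moments.

Write $X=\int H\,dQ=\int h\,dN$, where $h=Hz^2\mathbf 1_{|z|\le\eta}$. Let $X'$ be the integral of $h$ against an independent copy of $N$. By monotone convergence, we may assume that $h$ is supported in a fixed set of finite intensity.

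For $r>0$, let $P_t=\int_{s\le t}(1-e^{-rh})\,dN$, and let $\bar P_t$ be its continuous compensator. Stopping when $\bar P$ reaches $1$ gives
$$\mathbb E(1-e^{-rX})\le\mathbb E(1\wedge P_T)\le\mathbb P(\bar P_T\ge1)+\mathbb E(1\wedge\bar P_T)\le4\,\mathbb E(1-e^{-\bar P_T}).$$
By the Laplace formula for Poisson measures, the last expression equals $4\,\mathbb E(1-e^{-rX'})$. Integrating against $r^{-1-p/2}dr$ gives $\mathbb EX^{p/2}\le4\,\mathbb E(X')^{p/2}$. ∎

**Lemma 5.** *Let $f$ be predictable, with $S_1f<\infty$ at test points. Then $g(\xi-\cdot)f$ is $M$-integrable at every test point. With $C_1=4C_p$, we have*
$$S_k(Kf)\le C_1S_{k+1}f\quad\text{at test points, for all }k\ge0.$$

*Proof.* Integrability and the case $k=0$ follow from (2.8) and Lemmas 1 and 4. If $p=2$, the remaining cases follow from (5.1).

Let $p<2$, and fix a realisation of $Q_1,\dots,Q_k$. The measure $Q_1$ is carried by countably many points $\alpha_l$, which are now deterministic. The multiple integral defining $S_k(Kf)(\xi)$ has the form $\sum_lv_l\,Kf(\alpha_l)^2$, with $\mathcal G$-measurable weights $v_l\in[0,\infty]$.

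Apply (2.8) to the integrand with coordinates $(v_l\wedge n)^{1/2}g(\alpha_l-\cdot)f$, $l\le n$. Then apply Lemma 4 and let $n\to\infty$. With $Q_1,\dots,Q_k$ still fixed, this gives
$$\Big\|\Big(\sum_lv_l\,Kf(\alpha_l)^2\Big)^{1/2}\Big\|\le C_1\Big\|\Big(\int f(\zeta)^2\sum_lv_l\,g(\alpha_l-\zeta)^2\,Q_0(d\zeta)\Big)^{1/2}\Big\|.$$
Raise this to the power $p$ and average over $Q_1,\dots,Q_k$. ∎

**Lemma 6.** *Assume* (S). *For every $A\ge1$ there are $\eta\in(0,1]$ and $C_2<\infty$ such that*
$$\sum_{k\ge0}A^kS_k[g(\cdot-\zeta)](\xi)\le C_2\,g(\xi-\zeta)\qquad\text{for all }\zeta\in[0,T]\times\mathbb R^d,\ \xi\in D_T.$$

*Proof.* By translation we may take $\zeta=0$. For $d=1$, take $\eta=1$ and combine (5.1) with (2.1).

Let $d\ge2$, and put $\xi_0=0$. The $\ell^q$ norm dominates the $\ell^2$ norm, so
$$S_kg(\xi)^p\le\mathbb E\Big(\int\Pi\,dN_1\cdots dN_k\Big)^{p/q},\qquad \Pi=\prod_{j=0}^kg(\xi_{j+1}-\xi_j)^q\prod_{j=1}^k|z_j|^q.$$
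In this proof, $\xi_j=(t_j,x_j)$ and $z_j$ are integration variables. The $N_j$ are independent Poisson measures on $D_T\times\{|z|\le\eta\}$ with intensity $\nu=d\xi\,\lambda(dz)$.

*A partition.* Given a configuration with $0=t_0<t_1<\dots<t_{k+1}=t$, start with the list $1,\dots,k$. Call $j$ *deletable* if its time gaps to both of its current neighbours exceed $|z_j|^{6/d}$. The endpoints $0$ and $k+1$ count as neighbours but are never deleted. Delete the leftmost deletable index, and repeat until no index is deletable.

Let $i_n$ be the position, in the current list, of the $n$-th deleted index. We call $(i_n)$ the *history*. A deletion changes the gaps of its two neighbours only, so $i_{n+1}\ge i_n-1$. Thus $i_n+2n$ is strictly increasing, with values in $\{3,\dots,2k+1\}$. There are therefore at most $4^k$ histories.

Fix a history. Let $O$ be the set of configurations with this history, $J$ the set of surviving indices, and $m=|J|$. Use Jensen's inequality for the $N_j$ with $j\notin J$. Then use subadditivity of $r\mapsto r^{p/q}$ for the others. This gives
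$$\mathbb E\Big(\int_O\Pi\,dN_1\cdots dN_k\Big)^{p/q}\le\int\Big(\int\mathbf 1_O\Pi\,d\nu^{\otimes J^c}\Big)^{p/q}d\nu^{\otimes J}. \tag{5.2}$$
Of the constraints defining $O$, we keep only two kinds: each deleted index was deletable at its turn, and no survivor is deletable in the final list. None of these constraints involves an index deleted at an earlier turn.

*The deleted variables.* We integrate these in the order of deletion. Let $\xi_-,\xi_+$ be the current neighbours of the variable being integrated, and let $\Delta$ be their time gap. By (2.2),
$$\int g\big((t_-+r,y)-\xi_-\big)^q\,g\big(\xi_+-(t_-+r,y)\big)^q\,dy=c_q\Big(\frac1r+\frac1{\Delta-r}\Big)g(\xi_+-\xi_-)^q.$$
The constraint is $|z|^{6/d}<r<\Delta-|z|^{6/d}$. So each integration merges two kernels into one, and costs a factor of at most
$$\epsilon_1=2\int_{|z|\le\eta}|z|^q\log_+\big(T|z|^{-6/d}\big)\,\lambda(dz).$$

*The survivors.* Each survivor $j$ has adjacent gaps $\Delta_-,\Delta_+$ with $\min(\Delta_-,\Delta_+)\le|z_j|^{6/d}$. Since $\theta=d(q-p)/2$,
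$$|z_j|^p\le|z_j|^q\big(\Delta_-^{-\theta/3}+\Delta_+^{-\theta/3}\big).$$
Put $\epsilon_2=\int_{|z|\le\eta}|z|^q\lambda(dz)$. Integrate the jump sizes, and then the space variables using (2.1). The right side of (5.2) is at most
$$\epsilon_1^{(k-m)p/q}\,\epsilon_2^m\,c_p\,g(t/p,x)\int_{\Delta_0+\dots+\Delta_m=t}\ \prod_{l=0}^m\Delta_l^{\theta-1}\prod_{l=1}^m\big(\Delta_{l-1}^{-\theta/3}+\Delta_l^{-\theta/3}\big)\,d\Delta_1\cdots d\Delta_m.$$
Expanding the last product gives $2^m$ Dirichlet integrals. Their parameters lie in $\{\theta/3,2\theta/3,\theta\}$ and sum to $\theta+2m\theta/3$. Since $1/\Gamma\le2$ on $(0,\infty)$, each integral is at most $2\Gamma(\theta/3)^{m+1}T^{2m\theta/3}t^{\theta-1}$.

Summing over the histories, again by subadditivity, we obtain
$$S_kg(\xi)^p\le2\Gamma(\theta/3)(4\epsilon)^kg(\xi)^p,\qquad \epsilon=\max\big\{\epsilon_1^{p/q},\ 2\Gamma(\theta/3)T^{2\theta/3}\epsilon_2\big\}.$$
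By (S), $\epsilon\to0$ as $\eta\to0$. Choose $\eta$ so that $A(4\epsilon)^{1/p}\le\frac12$. ∎

### 5.2 The basic inequality

Take $A=2\Lambda C_1$, which does not depend on $\eta$. Choose $\eta$ by Lemma 6, and define
$$\mathcal SX=\sum_{k\ge0}A^kS_kX.$$
Then $\|X\|\le\mathcal SX$, and Lemma 5 gives
$$\mathcal S(Kf)\le\frac1{2\Lambda}\mathcal Sf. \tag{5.3}$$

Let $\pi=d\zeta+\sum_i|z_i|\delta_{\zeta_i}$ on $D_T$, and let $\mathcal RX=\int g(\cdot-\zeta)X(\zeta)\,\pi(d\zeta)$. Put
$$\mu_0=|u_0|+dy,\qquad h(t,x)=\int g(t,x-y)\,\mu_0(dy).$$
The measure $\pi$ is $\mathcal G$-measurable, and the $Q_j$ are independent of $X$ and $\mathcal G$. So Minkowski's inequality and Lemma 6 give, at test points,
$$\mathcal S(\mathcal R|X|)\le C_2\mathcal R\|X\|,\qquad \mathcal Sh\le C_2h. \tag{5.4}$$

Let $f_0,f$ be predictable with $|f_0|,|f|\le\Lambda|X|$. Suppose that $\mathcal SX$ and $\mathcal R\mathcal SX$ are finite at test points. By Lemma 5 and Section 2.3, $(g*f_0)(\xi)+\int g(\xi-\cdot)f\,dL$ then exists for every $\xi\in D_T$. It has the predictable version
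$$I(f_0,f)=g*(f_0+\gamma_\eta f)+Kf+\sum_ig(\cdot-\zeta_i)z_if(\zeta_i).$$
Put $\beta=2C_2\Lambda(1+|\gamma_\eta|)$ and $\Phi=\frac12(\mathrm{Id}+\beta\mathcal R)$. By (5.3) and (5.4),
$$\mathcal SI(f_0,f)\le\Phi\,\mathcal SX\quad\text{at test points}. \tag{5.5}$$

Define $\Psi_n=\Phi^n(C_2h)$ and $\Psi=\sum_{n\ge0}\Psi_n$. We claim that $\Psi$ is finite at test points. The binomial theorem gives
$$\Psi=2C_2\sum_{m\ge0}\beta^m\mathcal R^mh. \tag{5.6}$$
Expand each $\pi$ into its Lebesgue part and its atoms. By (2.2), $\sum_k\beta^kg^{*(k+1)}=e^{\beta t}g$. Summing out the Lebesgue variables therefore gives
$$\Psi(\xi)=2C_2e^{\beta t}\Big(h(\xi)+\sum_{n\ge1}\beta^n\sum_{n\text{-chains}}h(\zeta_{i_1})\prod_{k=1}^n|z_{i_k}|\,g(\zeta_{i_{k+1}}-\zeta_{i_k})\Big).$$
With $a=1/(16T)$, the assumption on $u_0$ gives
$$\mathbb E\sum_ie^{-a|y_i|^2}h(\zeta_i)\le\bar\lambda(\eta)\,T\int e^{-a|y|^2/(1+2aT)}\mu_0(dy)<\infty.$$
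So $\sup_ie^{-|y_i|^2/(16T)}h(\zeta_i)<\infty$ a.s., and the claim follows from Lemma 2. In particular, at test points, $\mathcal R\Psi\le\Psi/\beta<\infty$ and
$$\Phi^n\Psi=\sum_{m\ge n}\Psi_m\longrightarrow0. \tag{5.7}$$

### 5.3 Construction of the solution

Let $u^{(0)}(t,x)=\int g(t,x-y)\,u_0(dy)$, and
$$u^{(n+1)}=u^{(0)}+I\big(b(u^{(n)}),\sigma(u^{(n)})\big).$$
We have $1+|u^{(0)}|\le h$. Induction with (5.5) shows that all iterates are well defined and that, at test points,
$$\mathcal S(u^{(n)}-u^{(n-1)})\le\Psi_n,\qquad \mathcal S(1+|u^{(n)}|)\le\Psi_0+\dots+\Psi_n.$$
So the iterates converge a.s. at each test point. Let $u$ be their limit where it exists and is finite, and zero elsewhere. Then $u$ is predictable, and
$$\mathcal S(1+|u|)\le\Psi,\qquad \mathcal S(u-u^{(n)})\le\Phi^{n+1}\Psi.$$
Hence the integrals in (1.2) exist. By (5.5) and (5.7),
$$\big\|u^{(0)}+I(b(u),\sigma(u))-u^{(n+1)}\big\|\le\Phi^{n+2}\Psi\longrightarrow0.$$
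Thus $u$ is a mild solution on $D_T$.

Up to modification, the Picard iterates do not depend on $T$, $p$ or $\eta$, and they are adapted to the filtration of the noise. So the solutions for different $T$ patch together to a global solution with the same adaptedness.

*Local integrability.* By (5.6), $\Psi=g*\mu$ for the measure $\mu=2C_2\,\delta_0\otimes\mu_0+\beta\Psi\pi$. Since $\Psi(T,0)<\infty$, we have
$$\int_{s\le T/8}e^{-|y|^2/T}\mu(d\zeta)<\infty\quad\text{a.s.}$$
Now (2.3), with $a=1/T$, and Minkowski's inequality give $e^{-2|x|^2/T}\Psi\in L^p(D_{T/8})$ a.s. Since $\|u\|\le\Psi$, the same holds with $u$ in place of $\Psi$. As $T$ is arbitrary, $u\in L^p_{\rm loc}([0,\infty)\times\mathbb R^d)$ a.s.

*Approximation.* Let $\varepsilon<\eta$. The martingale part of $L^\varepsilon$ has quadratic variation measure at most $Q$. So Lemma 5 and (5.5) hold for the corresponding operators $K^\varepsilon$ and $I^\varepsilon$, with the same $\mathcal S$ and $\Phi$. In particular, $G_\varepsilon:=\mathcal S(u-u^\varepsilon)\le2\Psi$. We have
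$$u-u^\varepsilon=I^\varepsilon\big(b(u)-b(u^\varepsilon),\sigma(u)-\sigma(u^\varepsilon)\big)+(K-K^\varepsilon)\sigma(u).$$
Apply (5.5) to the first term and the proof of Lemma 5 to the second. This gives
$$G_\varepsilon\le\Phi G_\varepsilon+C_1\sum_{k\ge0}A^kS^\varepsilon_{k+1}\sigma(u).$$
Here $S_k^\varepsilon$ is defined like $S_k$, but $Q_1$ is replaced by its part coming from the jumps with $|z|\le\varepsilon$. Since $\mathcal S\sigma(u)<\infty$, the last sum tends to zero at test points by dominated convergence.

Let $G=\limsup G_\varepsilon$ along any sequence $\varepsilon\downarrow0$. Since $\mathcal R\Psi<\infty$, the reverse Fatou lemma gives $G\le\Phi G$ at test points. Hence $G\le2\Phi^n\Psi\to0$. So $\|u(\xi)-u^\varepsilon(\xi)\|\to0$ along the sequence, which implies convergence in probability. This proves Theorem B. ∎

## 6. Proof of Corollary C

For $\alpha$-stable noise, $\kappa=0$ and $\bar\lambda(r)=cr^{-\alpha}$ with $c>0$. So (Log) always holds, and (S) and (Dbl) hold when $\alpha<q$. All the sufficiency statements, and part 4, now follow from Theorems A and B.

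The necessity statements come from the classical conditions for additive noise, which we recall. Suppose that a mild solution exists for $\sigma\equiv1$. By (2.4),
$$\kappa^2\int_{D_1}g^2\,d\xi+\int j(z)\,\lambda(dz)<\infty,\qquad j(z)=\int_{D_1}(1\wedge|zg|^2)\,d\xi.$$
This has four consequences.

* For large $|z|$, we have $|z|g\ge1$ on $\{\frac12\le t\le1,\ |x|^2\le\frac12\log|z|\}$. So $j(z)\ge c(\log|z|)^{d/2}$, and (Log) holds.
* If $d\ge2$, then $g\notin L^2(D_1)$, so $\kappa=0$.
* If $d=2$ and $|z|\le1$, then $j(z)\ge z^2\int_{|z|}^1(4\pi t)^{-1}dt$. So (S) holds.
* If $|z|\le1$, the set $\{|z|g\ge1\}$ lies in $D_1$ and has measure $c|z|^q$, by scaling. So $\int_{|z|\le1}|z|^q\lambda(dz)<\infty$. For stable noise this means $\alpha<q$.

This proves the corollary. ∎
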